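\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\title{Global well-posedness for the infinite self-gravitating condensate\\
and the sharp threshold for attractive nonlocal Gross-Pitaevskii equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\emph{We consider the Gross-Pitaevskii equation with an attractive nonlocal interaction, for wave functions of modulus one at infinity. The energy is unbounded from below and the background is an infinite reservoir of mass. We prove that the three-dimensional equation with Newton's kernel is globally well-posed for all data of finite kinetic and gravitational energy, although the density of a generic solution is unbounded as time goes to infinity. In dimensions $N\geq4$ we determine which attractive power singularities allow global existence: they are exactly the mass-subcritical ones. The main tool is a linear estimate, in which the mass taken from the background is bounded by the first power of an $L^1$-type norm of the tidal field.}\\

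\noindent{\bf Keywords} Nonlocal Gross-Pitaevskii equation; Schr\"odinger-Poisson system; Jeans instability; Global well-posedness; Blow-up.\\

\noindent{\bf Mathematics Subject Classification} 35Q55; 35A01; 35B44; 35Q85.
\end{abstract}

\section{Introduction}
\subsection{The problem}
A condensate that fills the whole space, and whose particles interact through a real even kernel $W$, is described by
\begin{equation}\label{NGP}\tag{NGP}
i\partial_tu+\Delta u+u\,\big(W*(1-\abs u^2)\big)=0\ \text{ on }\R^N\times\R,\qquad u(0)=u_0,
\end{equation}
with $\abs{u_0}\to1$ at infinity. Throughout the paper we write
\[
\eta=\abs u^2-1,\qquad V=W*\eta .
\]
The equation then reads $i\partial_tu+\Delta u=Vu$, and its energy is
\[
E(u)=\frac12\int\abs{\nabla u}^2+\frac14\int(W*\eta)\,\eta .
\]

For $W=\delta$, global well-posedness is due to B\'ethuel and Saut \cite{BS}, G\'erard \cite{Ge} and Gallo \cite{Ga} if $N\leq3$, and to Killip, Oh, Pocovnicu and Visan \cite{KOPV} if $N=4$. De Laire \cite{dL} proved it for a large class of nonlocal kernels that are repulsive, in the sense that $W\geq0$ or $\wh W\geq0$. He asked what negative values of $\wh W$ imply for global existence. His question was motivated by the concentration of mass that Berloff \cite{Be} had observed numerically.

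The basic attractive interaction is gravity. If $N=3$ and $W=-1/(4\pi\abs x)$, then \eqref{NGP} becomes
\begin{equation}\label{SP}
i\partial_tu+\Delta u=Vu,\qquad \Delta V=\abs u^2-1 .
\end{equation}
This is the quantum form of Jeans' infinite self-gravitating medium \cite{Ki}. Apart from the expansion of the universe, it is the equation of wave dark matter \cite{WK,HOTW}. Linear waves on the state $u=1$ satisfy $\omega^2=\abs\xi^4-2$, so all long waves are unstable.

When the total mass is finite, its conservation gives global solutions for attractive kernels less singular than $\abs x^{-2}$ \cite{GV}. This also covers periodic perturbations of the background, the setting chosen in \cite{RR} for the Vlasov-Poisson system. For localized perturbations there is no such bound. A cluster may absorb mass from the background, the energy released ejects fast matter, and the ejecta may start new collapses far away. One has to exclude that this chain involves an infinite mass in finite time. The direct estimate does not do so: even for a smooth kernel it only gives $\frac d{dt}\norm{u-1}_2^2\lesssim1+\norm{u-1}_2^3$.

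The closest result that we know with an attractive interaction is that of Athanassoulis \cite{At}. He uses an estimate of the net mass transfer to treat the local cubic equation on the line. For density matrices near a Fermi sea, the global theory of Lewin and Sabin \cite{LS} relies instead on a coercive relative energy.

\subsection{Main results}
We fix $\chi\in C^\infty(\R;[0,1])$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The letters $k,l$ denote numbers in $\{1,2,4,\dots\}$. Let $P_{\leq k}$ be the Fourier multiplier $\chi(\abs\xi/k)$. We set $P_{>k}=1-P_{\leq k}$, $P_1=P_{\leq1}$, and $P_k=P_{\leq k}-P_{\leq k/2}$ for $k\geq2$.

Our first theorem concerns kernels of gravitational type. We assume that $N=3$ and that $\wh W$ is a function, smooth away from the origin, with
\begin{equation}\label{G}\tag{G}
\abs{\partial^\alpha\wh W(\xi)}\leq C_\alpha\abs\xi^{-2-\abs\alpha}\quad\text{for all }\alpha .
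\end{equation}
Let $\dot H^1=\{w\in L^6(\R^3):\nabla w\in L^2\}$, and let $\dot H^{-1}$ be its dual. The two terms of the energy of \eqref{SP} are finite on the complete metric space
\[
\X=\{u\in1+\dot H^1:\ \abs u^2-1\in\dot H^{-1}\},\qquad
d(u,v)=\norm{\nabla(u-v)}_2+\norm{\abs u^2-\abs v^2}_{\dot H^{-1}},
\]
which contains $1+C_0^\infty$. Equations are understood in the sense of distributions.

\begin{teo}\label{teo-grav}
Let $N=3$ and let $W$ be a real even kernel satisfying \eqref{G}.
\begin{itemize}
\item[$(i)$] For every $u_0\in\X$, \eqref{NGP} has a unique solution $u\in C(\R,\X)$. Its energy is constant. For every $T>0$, the map $u_0\mapsto u$ is continuous from $\X$ to $C([-T,T],\X)$ and is bounded on bounded sets.
\item[$(ii)$] Let $W=-1/(4\pi\abs x)$. For all $u_0$ in a dense $G_\delta$ subset of $\X$,
\[
\limsup_{t\to+\infty}\ \sup_{x\in\R^3}\int_{B(x,1)}\abs{u(t)}^2=\infty .
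\]
\end{itemize}
\end{teo}

Thus the Jeans instability generically leads to arbitrarily large densities, but never to a singularity in finite time.

We turn to arbitrary dimensions and to the framework of \cite{Ga,dL}. There the data belong to $\phi+H^1(\R^N)$, where
\begin{equation}\label{phi}
\phi\in W^{1,\infty},\qquad\nabla\phi\in H^2\text{ is continuous outside a ball},\qquad\abs\phi^2-1\in L^2 .
\end{equation}
We assume that $W=W_s+W_\ell$, with real terms such that
\begin{equation}\label{S}\tag{S}
\left\{\begin{aligned}
&W_s\in L^r\text{ for some }r>\max\{1,N/2\},\qquad\sup_k\,k^2\norm{P_kW_s}_1<\infty,\\
&\operatorname{supp}\wh W_\ell\subset\{\abs\xi\leq2\},\qquad\abs{\partial^\alpha\wh W_\ell(\xi)}\leq C_\alpha\abs\xi^{-\abs\alpha}\ \text{ for all }\alpha .
\end{aligned}\right.
\end{equation}
The condition on $P_kW_s$ holds if $W_s\in L^1$ and $\Delta W_s$ is a finite measure.

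\begin{teo}\label{teo-global}
Let $N\geq1$ and let $W$ be a real even kernel satisfying \eqref{S}. For every $u_0\in\phi+H^1$, \eqref{NGP} has a unique solution $u\in\phi+C(\R,H^1)$. Its energy is constant, and it depends continuously on $u_0$ on bounded time intervals.
\end{teo}

The next result shows that the exponent $N/2$ in \eqref{S} cannot be lowered.

\begin{teo}\label{teo-blow}
Let $N\geq4$, and let $W\not\equiv0$ be real, radial and $C^1$ away from the origin. Assume that $\abs x^2W(x)$ is a nondecreasing function of $\abs x$ and that, for some $\gamma\in(2,3)$,
\begin{equation}\label{size}
\abs{W(x)}+\abs x\abs{\nabla W(x)}\leq C\abs x^{-\gamma}\jap x^{-N}.
\end{equation}
Then there are data $u_0\in1+C_0^\infty$ for which $\norm{u(t)-1}_{H^1}$ blows up in finite time.
\end{teo}

\begin{cor}\label{cor}
Let $N\geq4$, $0<\beta<3$ and $W=-\abs x^{-\beta}e^{-\abs x}$. Then \eqref{NGP} is globally well-posed in $1+H^1(\R^N)$ if and only if $\beta<2$.
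\end{cor}

Indeed, if $\beta<2$, then $W,\Delta W\in L^1$ and $W\in L^r$ for some $r>N/2$, so Theorem~\ref{teo-global} applies. If $\beta\geq2$, Theorem~\ref{teo-blow} applies. Some comments on these results follow.
\begin{itemize}
\item No sign condition is imposed on $W$ or $\wh W$ in \eqref{G} and \eqref{S}, and no smallness or symmetry on the data. For the question of \cite{dL}, the conclusion is that negative values of $\wh W$ on a bounded set of frequencies are harmless in these classes. What decides global existence in Corollary~\ref{cor} is the strength of the attraction at short distances.
\item The threshold in Corollary~\ref{cor} is the same as for finite mass, although the mass taking part in the dynamics is not known in advance.
\item We do not obtain the sharp threshold for $N\leq3$. In dimension three, \eqref{G} and \eqref{S} allow singularities up to $\abs x^{-1}$, and attractive singularities $\abs x^{-\beta}$ with $1<\beta<2$ remain open. Nor do we treat the singular dipolar kernel in its unstable regime, or gravity combined with a contact interaction.
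\end{itemize}

The global results rest on Proposition~\ref{prop-linear}, an estimate for the \emph{linear} Schr\"odinger equation. A cluster of mass $M$ in \eqref{SP} changes the phase of the background on a volume of order $M^3$, and displaces it on a volume of order $M^{3/2}$. So $u$ cannot be compared with a constant at a cost proportional to $M$. But the cluster \emph{deforms} the background only where the tidal field $\nabla^2V$ is of order one, which is a volume of order $M$.

We therefore compare $u$ with a WKB function that falls freely along the classical trajectories. We cut this function off on the trajectories along which the time integral of the tidal field is not small, and we absorb the singular part of the potential, scale by scale, in a damped phase. The cutoffs are chosen knowing the potential on the whole time interval. For this reason no bound on the speed of the clusters is needed. The control of the trajectories by a maximal function follows an idea of Crippa and De Lellis \cite{CD}; see also \cite{BC}.

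\subsection{Examples}
\begin{enumerate}
\item[(i)] The kernels $\pm1/(4\pi\abs x)$ satisfy \eqref{G}. So does any kernel with $\wh W=\abs\xi^{-2}m(\xi/\abs\xi)$, where $m$ is smooth, real and even.
\item[(ii)] The attractive Yukawa kernel, $\wh W=-a(1+\abs\xi^2)^{-1}$ with $a>0$, satisfies \eqref{S} for $N\leq3$. For $N=4$ it is a negative multiple of $K_1(\abs x)/\abs x$, where $K_1$ is the Macdonald function. Since $sK_1(s)$ is decreasing, Theorem~\ref{teo-blow} applies. Hence blow-up first occurs in dimension four.
\item[(iii)] The smoothed dipolar kernel, $\wh W=(a+b\,\xi_3^2/\abs\xi^2)e^{-\abs\xi^2}$ in $\R^3$, is not integrable if $b\neq0$. It satisfies \eqref{S} for all $a,b\in\R$.
\item[(iv)] The kernel of \cite{Be} is a polynomial times a Gaussian, so it satisfies \eqref{S}. The concentration seen there is therefore not a finite-time singularity.
\end{enumerate}

Section~\ref{sec-linear} contains the linear estimate. In Section~\ref{sec-cons} we deduce from it a bound on $\norm{\abs u-1}_2$. Section~\ref{sec-local} deals with the local theory, and Section~\ref{sec-global} with global existence. Theorem~\ref{teo-grav}-(ii) is proved in Section~\ref{sec-conc}, and Theorem~\ref{teo-blow} in Section~\ref{sec-blow}.

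\section{A linear estimate}\label{sec-linear}
In this section $0<T\leq1$, and $L^pL^q$ stands for $L^p(0,T;L^q(\R^N))$. By the spectrum of a function we mean the support of its Fourier transform in $x$. We consider a potential
\begin{equation}\label{decomp}
V=V_*+U+\sum_kV_k,
\end{equation}
where the sum is finite and all terms are real. We assume that $V\in L^\infty(0,T;L^r+L^\infty)$ for some $r>\max\{1,N/2\}$, and that
\begin{itemize}
\item[(a)] $V_*\in L^\infty L^2$;
\item[(b)] $V_k\in L^\infty L^1$ has its spectrum in $\{\abs\xi\leq2k\}$;
\item[(c)] $U$ is bounded, has its spectrum in $\{\abs\xi\leq2\}$, and $\nabla U\in L^\infty L^2$. Moreover, there are nonnegative functions $g_1\in L^\infty L^1$ and $g_2\in L^\infty L^2$ such that $g_0=g_1+g_2$ satisfies, for $x,x'$ outside a null set,
\begin{equation}\label{two}
\abs{\nabla U(t,x)-\nabla U(t,x')}\leq\abs{x-x'}\big(g_0(t,x)+g_0(t,x')\big).
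\end{equation}
\end{itemize}
We set
\[
\mathcal N=\int_0^T\Big(\norm{V_*}_2^2+\norm{g_1}_1+\norm{g_2}_2^2+\sum_kk^2\norm{V_k}_1\Big)dt .
\]

\begin{prop}\label{prop-linear}
Let $u\in C([0,T],L^2_\loc)\cap L^\infty(0,T;L^\infty+L^2)$, with $\nabla u\in L^\infty L^2$, solve $i\partial_tu+\Delta u=Vu$. Then, for every $\phi\in W^{1,\infty}$,
\[
\norm{\abs{u(T)}-1}_2^2\leq C\Big(\norm{u(0)-\phi}_2^2+\norm{\abs\phi-1}_2^2+\norm{\nabla\phi}_{H^1}^2+\mathcal N\Big),
\]
where $C$ depends only on $N$ and on an upper bound for $\norm\phi_{W^{1,\infty}}$.
\end{prop}

\begin{proof}
We may assume that the right-hand side is finite.

\medskip\noindent\emph{Step 1. Smooth majorants.}
Let $\Gamma(x)=\jap x^{-N-1}$, so that $\abs{\partial^\alpha\Gamma}\lesssim\Gamma$. Take a Schwartz function $\psi$ with $\wh\psi=1$ on $\{\abs\xi\leq2\}$. Then $\nabla U=\psi*\nabla U$. We convolve \eqref{two} with $\psi$ and with its derivatives. If $C_0$ is large, the function $g=C_0\Gamma*g_0$ satisfies
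\begin{gather}
\abs{\nabla U(t,x)-\nabla U(t,x')}\leq\abs{x-x'}\big(g(t,x)+g(t,x')\big)\quad\text{for all }x,x',\label{two2}\\
\abs{\partial^\alpha U}\lesssim g\quad(2\leq\abs\alpha\leq4),\qquad\abs{\partial^\alpha g}\lesssim g\quad(\abs\alpha\leq2).\label{derU}
\end{gather}
In the same way, $V_k=k^N\psi(k\,\cdot)*V_k$. Hence $h_k=k^N\Gamma(k\,\cdot)*\abs{V_k}$ satisfies
\begin{equation}\label{hk}
\abs{\partial^\alpha V_k}+\abs{\partial^\alpha h_k}\lesssim k^{\abs\alpha}h_k\quad(\abs\alpha\leq2),\qquad\norm{h_k}_1\lesssim\norm{V_k}_1 .
\end{equation}

\medskip\noindent\emph{Step 2. The regular trajectories.}
All spatial derivatives of $U$ are bounded. So we may define $X(t,y)$ by
\[
\ddot X=-2\nabla U(t,X),\qquad X(0,y)=y,\qquad\dot X(0,y)=0 .
\]
Let $\ve=1/16$ and
\[
G_t(y)=\int_0^tg(s,X(s,y))\,ds,\qquad A_t=\{y:G_t(y)<\ve\},\qquad G=G_T,\qquad A=A_T .
\]
The sets $A_t$ are open and decrease with $t$. Let $y,y'\in A_t$, and let $D(s)=X(s,y)-X(s,y')$. By \eqref{two2} and $t\leq1$,
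\[
\sup_{s\leq t}\abs{D(s)-D(0)}\leq4\ve\sup_{s\leq t}\abs{D(s)} .
\]
It follows that $X(t,\cdot)-\mathrm{id}$ is $\frac12$-Lipschitz on $A_t$. By Kirszbraun's theorem it has a $\frac12$-Lipschitz extension to $\R^N$. Therefore $X(t,\cdot)$ agrees on $A_t$ with a homeomorphism of $\R^N$ that multiplies distances by a factor between $\frac12$ and $\frac32$. In particular,
\begin{equation}\label{change}
\int_{A_t}h(X(t,y))\,dy\leq2^N\int h\quad\text{for }h\geq0,\qquad
\abs{\R^N\setminus X(t,A)}\leq2^N\abs{\R^N\setminus A}.
\end{equation}

Next we estimate the truncated function
\[
G_*(y):=\min\{G(y),\ve\}=\int_0^Tg(t,X(t,y))\,\mathbf 1_{A_t}(y)\,dt .
\]
The splitting $g_0=g_1+g_2$ gives $G_*=G'+G''$, with $0\leq G',G''\leq\ve$. By \eqref{change},
$\norm{G'}_1\lesssim\norm{g_1}_{L^1L^1}$ and $\norm{G''}_2\lesssim\norm{g_2}_{L^1L^2}$. Since $G_*^2\lesssim G'+(G'')^2$, we obtain
\begin{equation}\label{G2}
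\norm{G_*}_2^2+\abs{\{G\geq\ve/4\}}\lesssim\mathcal N .
\end{equation}

Let $J=\det D_yX$, which is at least $2^{-N}$ on $A$. We differentiate the equation for $X$ up to three times in $y$, and use \eqref{derU} and Gronwall's lemma. This gives $\abs{\partial_y^\alpha(X-y)}\lesssim G$ on $[0,T]\times A$ for $1\leq\abs\alpha\leq3$. Consequently
\begin{equation}\label{derX}
\abs{\partial_y^\alpha G}+\abs{\partial_y^\alpha(J^{-1/2}-1)}\lesssim G\quad\text{on }[0,T]\times A,\qquad\abs\alpha\leq2 .
\end{equation}

\medskip\noindent\emph{Step 3. The comparison function.}
For $y\in A$ we set
\[
\Theta_k(t,y)=\int_0^te^{-k^2(t-s)}V_k(s,X(s,y))\,ds,\qquad
H_k(t,y)=\int_0^Te^{-k^2\abs{t-s}}h_k(s,X(s,y))\,ds,
\]
and $\Theta=\sum\Theta_k$, $H=\sum H_k$. Note that $H_k$ involves the future values of the potential. This is what makes its time derivative small. Indeed, by \eqref{hk} and the bounds on $X$,
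\begin{equation}\label{derH}
\begin{gathered}
\partial_t\Theta_k=V_k(t,X)-k^2\Theta_k,\qquad\abs{\partial_tH_k}\leq k^2H_k,\\
\abs{\partial_y^\alpha\Theta_k}+\abs{\partial_y^\alpha H_k}\lesssim k^{\abs\alpha}H_k\quad(\abs\alpha\leq2).
\end{gathered}
\end{equation}
By \eqref{change} and \eqref{hk},
\begin{equation}\label{intH}
\sup_t\int_AH(t,y)\,dy\lesssim\mathcal N,\qquad\sum_kk^4\int_0^T\!\!\int_AH_k\,dy\,dt\lesssim\sum_kk^2\norm{V_k}_{L^1L^1}\leq\mathcal N .
\end{equation}

Let $S(t,y)=\int_0^t\big(\frac14\abs{\dot X}^2-U(s,X)\big)ds$ be the classical action, and let
\[
b(t,y)=\phi(y)\,\chi\big(4G(y)/\ve\big)\,\chi\big(H(t,y)\big)\,e^{-i\Theta(t,y)} .
\]
The map $(t,y)\mapsto(t,X(t,y))$ is a diffeomorphism from $[0,T]\times A$ onto a relatively open subset $\Omega$ of $[0,T]\times\R^N$. We define
\[
z(t,X(t,y))=J^{-1/2}e^{iS}\,b(t,y)\quad\text{on }\Omega,\qquad z=0\quad\text{outside }\Omega .
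\]
The image of $[0,T]\times\{G\leq\ve/2\}$ is closed, because $X-y$ is bounded. It lies in $\Omega$ and contains the support of $z$. Hence $z$ is bounded and Lipschitz on $[0,T]\times\R^N$, and $z(t)\in H^2_\loc$.

\medskip\noindent\emph{Step 4. The error.}
Define $\Phi$ on $\Omega$ by $\Phi(t,X)=S$. The equation for $X$ gives $\nabla_yS=\frac12(D_yX)^T\dot X$. Therefore
\[
\nabla\Phi=\tfrac12\dot X,\qquad\partial_t\Phi+\abs{\nabla\Phi}^2+U=0,\qquad\partial_tJ=2J\Delta\Phi .
\]
It follows that $e=i\partial_tz+\Delta z-Vz$ is given on $\Omega$ by
\[
e(t,X)=e^{iS}\Big[J^{-1/2}\Big(i\partial_tb-\sum_kV_k(t,X)\,b-V_*(t,X)\,b\Big)+\Delta_x\big(J^{-1/2}b\big)\Big].
\]
In the variable $y$, the operator $\Delta_x$ has bounded coefficients and no term of order zero. By \eqref{derX},
\[
\abs{\Delta_x(J^{-1/2}b)}\lesssim\abs{\nabla_y^2b}+\abs{\nabla_yb}+G\abs b .
\]

Let $\Pi=\mathbf 1_{\{H\leq2\}}\sum k^2H_k$. On $\{H\leq2\}$, which contains the support of $b$, we have $\sum kH_k\leq\Pi$. By the Cauchy-Schwarz inequality we also have $(\sum kH_k)^2\leq2\Pi$ there. In $i\partial_tb$, the derivative of $\Theta$ cancels the term $\sum V_kb$. So \eqref{derX} and \eqref{derH} yield
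\begin{equation}\label{errb}
\Big|i\partial_tb-\sum_kV_k(t,X)\,b\Big|+\abs{\nabla_y^2b}+\abs{\nabla_yb}\lesssim\abs{\nabla\phi}+\abs{\nabla^2\phi}+G_*+\Pi .
\end{equation}
The cutoff $\chi(H)$ turns the square of $\Pi$ into a quantity that is linear in the potential:
\[
\Pi^2\leq2\cdot\mathbf 1_{\{H\leq2\}}\sum_l\sum_{k\leq l}k^2l^2H_kH_l\leq4\sum_ll^4H_l .
\]
From \eqref{G2}, \eqref{intH} and \eqref{errb} we conclude that
\begin{equation}\label{error}
\norm e_{L^2L^2}^2\lesssim\norm{\nabla\phi}_{H^1}^2+\mathcal N .
\end{equation}
We also record that $\nabla z\in L^2L^2$. This follows from $\abs{\nabla z(t,X)}\lesssim\abs{\dot X}+\abs{\nabla_yb}+G_*$ and $\norm{\dot X}_{L^2(A)}\lesssim\norm{\nabla U}_{L^1L^2}$.

\medskip\noindent\emph{Step 5. Conclusion.}
The difference $v=u-z$ solves $\partial_tv=i(\Delta v-Vv+e)$. Let $\theta_R=\jap{x/R}^{-N}$. Then $\theta_Rv\in L^2(0,T;H^1)$ and $\partial_t(\theta_Rv)\in L^2(0,T;H^{-1})$, so we may differentiate $\norm{\theta_Rv}_2^2$. Since $V$ is real and $\abs{\nabla\theta_R}\lesssim1/R$, we get
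\[
\norm{\theta_Rv(T)}_2\leq\norm{v(0)}_2+CR^{-1}\norm{\nabla v}_{L^1L^2}+\norm e_{L^1L^2}.
\]
Letting $R\to\infty$ and using $\abs{\abs u-1}\leq\abs v+\abs{\abs z-1}$, we find
\[
\norm{\abs{u(T)}-1}_2\leq\norm{u(0)-\phi}_2+\norm{\phi-z(0)}_2+\norm e_{L^1L^2}+\norm{\abs{z(T)}-1}_2 .
\]
We have $z(0)=\phi$ outside $\{G\geq\ve/4\}\cup\{y\in A:H(0,y)\geq1\}$. This set has measure $O(\mathcal N)$, by \eqref{G2} and \eqref{intH}. For $y\in A$, \eqref{derX} gives
\[
\big|\abs{z(T,X(T,y))}-1\big|\lesssim\abs{\abs{\phi(y)}-1}+G_*(y)+H(T,y)^{1/2}.
\]
The complement of $X(T,A)$ has measure $O(\mathcal N)$, by \eqref{change} and \eqref{G2}. Together with \eqref{error}, these estimates prove the proposition.
\end{proof}

\section{Some consequences of the assumptions on $W$}\label{sec-cons}
Under \eqref{G} we set $W_\ell=P_1W$ and $W_s=P_{>1}W$. Rescaling each dyadic piece of the symbol gives
\begin{equation}\label{Wk}
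\norm{P_kW_s}_p\lesssim k^{1-3/p}\quad(1\leq p\leq\infty),\qquad\text{so that }W_s\in L^p\text{ for }1\leq p<3 .
\end{equation}
Thus $W_s$ satisfies the first line of \eqref{S} in both cases. In both cases, too, $\abs\xi^2\wh W_\ell$ is bounded, and the usual kernel estimates for symbols give
\begin{equation}\label{Wl}
\abs{\nabla W_\ell(x)}\lesssim\jap x^{1-N},\qquad\abs{\nabla^2W_\ell(x)}\lesssim\jap x^{-N}.
\end{equation}

From now on we write
\[
f=\abs u-1,\qquad M=\norm f_2^2,\qquad K=\norm{\nabla u}_2^2 .
\]
Then $\eta=f^2+2f$, $\abs f\leq\abs\eta$ and $\norm{\nabla f}_2^2\leq K$.

\begin{lema}\label{lema-tidal}
Assume \eqref{G} or \eqref{S}, and let $f\in L^2$. The field $\nabla U=\nabla W_\ell*(f^2+2f)$ satisfies \eqref{two} with
\[
\norm{g_1}_1+\norm{g_2}_2^2\lesssim M\log(2+M).
\]
\end{lema}
\begin{proof}
We first claim that
\[
\abs{\nabla W_\ell(x)-\nabla W_\ell(x')}\lesssim\abs{x-x'}\big(\jap x^{-N}+\jap{x'}^{-N}\big).
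\]
Assume that $\abs x\leq\abs{x'}$. If $\abs{x-x'}\leq\jap x/2$, the claim follows from the second bound in \eqref{Wl}; otherwise it follows from the first. Hence $\nabla W_\ell*f^2$ satisfies \eqref{two} with the majorant $C\jap\cdot^{-N}*f^2$.

We split the kernel $\jap x^{-N}$ at $\abs x=2+M$. The inner part gives a function with $L^1$ norm $O(M\log(2+M))$. The outer part gives a function whose squared $L^2$ norm is $O(M^2(2+M)^{-N})=O(M)$.

The field $F=\nabla W_\ell*f$ satisfies $\norm{\nabla F}_2^2\lesssim M$. We use the classical inequality
\[
\abs{F(x)-F(x')}\lesssim\abs{x-x'}\big(\mathbf M\abs{\nabla F}(x)+\mathbf M\abs{\nabla F}(x')\big),
\]
where $\mathbf M$ is the Hardy-Littlewood maximal operator. As $\mathbf M$ is bounded on $L^2$, the lemma follows.
\end{proof}

The next proposition replaces the conservation of mass.

\begin{prop}\label{prop-mass}
Let $u$ be a solution of \eqref{NGP} on $[0,T]$, with $T\leq1$. Assume either \eqref{G} and $u\in C([0,T],\X)$, or \eqref{S} and $u\in\phi+C([0,T],H^1)$. Suppose that, for some $B,\delta>0$,
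\begin{equation}\label{tail}
\norm{(P_{>k}W_s)*f(t)^2}_2\leq Bk^{-\delta}(2+M(t))^B\quad\text{for all }k\text{ and all }t\in[0,T].
\end{equation}
Then $M\leq C$ on $[0,T]$. The constant $C$ depends only on $W$, $B$, $\delta$, and on an upper bound for $d(u_0,1)$ in the first case, or on $\phi$ and $\norm{u_0-\phi}_2$ in the second.
\end{prop}
\begin{proof}
Under \eqref{G} we take $\phi=1+P_1(u_0-1)$. The norms of $\phi$ and $u_0-\phi$ that appear in Proposition~\ref{prop-linear} are then bounded in terms of $d(u_0,1)$. Here we use $\norm f_2\leq\norm\eta_2$ and \eqref{high} below. In both cases $M$ is bounded on $[0,T]$.

Let $k(t)$ be the least dyadic number such that $k(t)\geq(2+M(t))^{B/\delta}$. We write $V$ in the form \eqref{decomp}, with
\[
U=W_\ell*\eta,\qquad V_k=\mathbf 1_{\{k\leq k(t)\}}(P_kW_s)*f^2,\qquad V_*=2W_s*f+(P_{>k(t)}W_s)*f^2 .
\]
The function $U$ is bounded and $\nabla U\in L^\infty L^2$. This holds because $\eta\in\dot H^{-1}$ under \eqref{G}, and because $\eta\in L^1+L^2$ and $\wh W_\ell$ is bounded under \eqref{S}. Young's inequality gives $V\in L^\infty(0,T;L^r+L^\infty)$.

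By \eqref{tail} we have $\norm{V_*}_2^2\lesssim1+M$. Moreover $k^2\norm{V_k}_1\lesssim M$, and $V_k(t)$ vanishes except for $O(\log(2+M(t)))$ values of $k$. We apply Lemma~\ref{lema-tidal}, and then Proposition~\ref{prop-linear} on $[0,t]$. The result is
\[
M(t)\leq C_1+C_1\int_0^t(2+M(s))\log(2+M(s))\,ds,\qquad0\leq t\leq T .
\]
Hence $\log(2+M(t))\leq e^{C_1}\log(2+C_1)$.
\end{proof}

\section{Local existence}\label{sec-local}
For Theorems~\ref{teo-global} and \ref{teo-blow} we use the following consequence of \cite[Proposition 1.3 and Theorem 1.10]{dL}.

\begin{teo}[\cite{dL}]\label{teo-local}
Let $W$ be real and even, and assume that convolution with $W$ is bounded on $L^p$ for all $1<p<\infty$. If $N\geq4$, assume also that $W\in L^r$ for some $r>N/4$. Let $\phi$ satisfy \eqref{phi}. For each $u_0\in\phi+H^1$, \eqref{NGP} has a unique maximal solution $u=\phi+w$, with $w\in C(I,H^1)\cap C^1(I,H^{-1})$. Its energy is constant, and it depends continuously on $u_0$ on compact subintervals of $I$. At a finite endpoint of $I$, $\norm{w(t)}_{H^1}\to\infty$.
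\end{teo}

These hypotheses follow from \eqref{S}, by Young's inequality, Mikhlin's theorem and the bound $\abs{W_\ell}\lesssim\jap x^{-N}$. They also follow from \eqref{size}.

For \eqref{SP}, the potential decays in general only like $1/\abs x$, and $u(t)-u_0$ need not belong to $L^2$. We therefore give a separate argument. Let $j=\Im(\bar u\nabla u)$. If $V$ is real and bounded, a solution of $i\partial_tu+\Delta u=Vu$ that is bounded in $H^1_\loc$ satisfies
\begin{equation}\label{cont}
\partial_t\eta=-2\div j .
\end{equation}

\begin{prop}\label{prop-local}
Assume \eqref{G}. For each $u_0\in\X$, \eqref{NGP} has a solution in $C([-T,T],\X)$, where $T>0$ depends only on an upper bound for $d(u_0,1)$. It depends continuously on $u_0$, and its energy is constant. It is the only solution that is bounded in $\X$ and continuous in $L^2_\loc$.
\end{prop}
\begin{proof}
Write $u=1+w$ with $w\in\dot H^1$. Then $\eta\in L^3+L^6$, while $\nabla\eta$ and $j$ belong to $L^2+L^{3/2}$. These three quantities are continuous polynomials of $w$. The kernel of $P_{>1}\nabla\Delta^{-1}$ is in $L^1\cap L^{6/5}$, so
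\begin{equation}\label{high}
\norm{P_{>1}\eta}_2\lesssim\norm{\nabla\eta}_{L^2+L^{3/2}} .
\end{equation}
Thus on bounded sets $d$ is equivalent to the distance between the pairs $(w,P_1\eta)$ in $\dot H^1\times\dot H^{-1}$.

We treat $\zeta=P_1\eta$ as an independent unknown, in the space $Z$ of real elements of $\dot H^{-1}$ with spectrum in $\{\abs\xi\leq2\}$. We consider the system
\begin{equation}\label{system}
i\partial_tw+\Delta w=V(1+w),\qquad\partial_t\zeta=-2P_1\div j,\qquad V=W*\zeta+W_s*\eta .
\end{equation}
By \eqref{G} and Bernstein's inequality for the first term of $V$, and by \eqref{Wk} and Young's inequality for the second,
\begin{equation}\label{Vreg}
V\in L^6\cap L^\infty,\qquad\nabla V\in L^2\cap L^3 .
\end{equation}
Hence $V(1+w)\in\dot H^1$. Also $P_1j\in L^2$. So the right-hand sides of \eqref{system} are Lipschitz on bounded subsets of $\dot H^1\times Z$. Since $e^{it\Delta}$ is a unitary group on $\dot H^1$, the contraction principle gives a local solution that depends continuously on the data.

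By \eqref{cont}, $\zeta=P_1\eta$ at all times, so $u$ solves \eqref{NGP}. Conversely, a solution of \eqref{NGP} that is bounded in $\X$ satisfies the Duhamel form of \eqref{system}. This gives uniqueness.

Finally, Duhamel's formula in $\dot H^1$ shows that
\[
\frac{d}{dt}K=2\Im\int\nabla(Vu)\cdot\nabla\bar u=-2\int\nabla V\cdot j .
\]
By \eqref{cont},
\[
\frac d{dt}\int(W*P_{\leq k}\eta)\,P_{\leq k}\eta=4\int P_{\leq k}^2\nabla V\cdot j .
\]
We integrate in time and let $k\to\infty$, using \eqref{Vreg}. It follows that $E$ is constant.
\end{proof}

\section{Global existence}\label{sec-global}
Complex conjugation reverses time. So in both theorems it suffices to bound the solution on $[0,T]$, for $T\leq1$ in its interval of existence, by a constant independent of $T$. Every solution then exists up to time $1$, and we iterate.

\begin{proof}[Proof of Theorem~\ref{teo-grav}-$(i)$]
By \eqref{Wk}, $\norm{P_{>k}W_s}_2\lesssim k^{-1/2}$. As $\norm{f^2}_1=M$, condition \eqref{tail} holds. Proposition~\ref{prop-mass} gives $M\leq C$. Here and below, $C$ depends only on $W$ and on an upper bound for $d(u_0,1)$.

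Let $\zeta=P_1\eta$. By the Sobolev and Gagliardo-Nirenberg inequalities,
\[
\norm{P_{>1}\eta}_{\dot H^{-1}}\lesssim\norm{f^2}_{6/5}+\norm f_2\lesssim M^{3/4}K^{1/4}+M^{1/2}.
\]
Conservation of energy and \eqref{G} give $K\leq2E(u_0)+C\norm\eta_{\dot H^{-1}}^2$. Therefore
\[
K\leq C\big(1+\norm\zeta_{\dot H^{-1}}^2\big).
\]
On the other hand, $\abs j\leq(1+\abs f)\abs{\nabla u}$. Hence
\[
\norm{\partial_t\zeta}_{\dot H^{-1}}\lesssim\norm j_{L^1+L^2}\leq(1+M^{1/2})K^{1/2}\leq C\big(1+\norm\zeta_{\dot H^{-1}}\big).
\]
Gronwall's lemma bounds $\zeta$, and then $K$ and $d(u(t),1)$. The remaining assertions follow from Proposition~\ref{prop-local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-global}]
We first bound $K$ in terms of $M$. By the Young and Gagliardo-Nirenberg inequalities,
\[
I:=\int(\abs{W_s}*f^2)f^2\leq\norm{W_s}_r\norm f_{4r/(2r-1)}^4\lesssim K^{\frac N{2r}}M^{2-\frac N{2r}} .
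\]
The Cauchy-Schwarz inequality gives $\int(\abs{W_s}*\abs f)f^2\leq(I\norm{W_s}_1M)^{1/2}$. Since $\wh W_\ell$ is bounded and compactly supported, we conclude that
\[
\Big|\int(W*\eta)\eta\Big|\lesssim I+M+M^2 .
\]
As $N/(2r)<1$, conservation of energy implies
\begin{equation}\label{KM}
K\leq C(2+M)^C,
\end{equation}
where $C$ depends only on $W$ and $E(u_0)$.

Let $s=\max\{1,2N/(N+4)\}$, which is less than $r$, and define $q$ by $1/q=3/2-1/s$. Then $H^1\subset L^{2q}$. We have $\norm{P_{>k}W_s}_1\lesssim k^{-2}$ and $\norm{P_{>k}W_s}_r\lesssim1$. By interpolation, $\norm{P_{>k}W_s}_s\lesssim k^{-\delta}$ for some $\delta>0$. Hence
\[
\norm{(P_{>k}W_s)*f^2}_2\lesssim k^{-\delta}\norm f_{2q}^2\lesssim k^{-\delta}(M+K).
\]
By \eqref{KM}, this is \eqref{tail}. Proposition~\ref{prop-mass} now bounds $M$, and \eqref{KM} bounds $K$.

The same inequalities show that $\norm V_2\lesssim1+M+K$. The function $w=u-\phi$ solves $i\partial_tw+\Delta w-Vw=V\phi-\Delta\phi$, so
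\[
\norm{w(t)}_2\leq\norm{w(0)}_2+\int_0^t\big(\norm{\Delta\phi}_2+\norm\phi_\infty\norm V_2\big)ds .
\]
Thus $w$ is bounded in $H^1$, and Theorem~\ref{teo-local} completes the proof.
\end{proof}

\section{Concentration of mass}\label{sec-conc}
In this section $u$ solves \eqref{SP}. We first show that a small perturbation of the constant can reach any density. We use the spherical collapse solution of the Euler-Poisson system \cite{GG} and Grenier's form of the WKB method \cite{Gr}.

\begin{lema}\label{lema-seed}
Given $\delta,B>0$, there are $\sigma\in C_0^\infty$ and $t_0>0$ such that $d(1+\sigma,1)<\delta$ and the solution with datum $1+\sigma$ satisfies $\int_{B(0,1)}\abs{u(t_0)}^2>B$.
\end{lema}
\begin{proof}
Let $L$ be large and $\ve=L^{-2}$. We look for $u$ in the form $a(t,x/L)e^{i\theta(t,x/L)/\ve}$, with $a$ complex-valued. It suffices that $\partial_t\theta+\abs{\nabla\theta}^2+\mathcal V=0$, where $\mathcal V=\Delta^{-1}(\abs a^2-1)$, and that $\partial_ta+2\nabla\theta\cdot\nabla a+a\Delta\theta=i\ve\Delta a$. In terms of $v=2\nabla\theta$ and $D=\div v$, this gives
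\begin{equation}\label{WKB}
\begin{gathered}
\partial_ta+v\cdot\nabla a+\tfrac12aD=i\ve\Delta a,\\
\partial_tD+v\cdot\nabla D+\abs{\nabla v}^2=-2(\abs a^2-1),\qquad v=\nabla\Delta^{-1}D .
\end{gathered}
\end{equation}
We have $\norm v_\infty+\norm{\nabla v}_{H^3}\lesssim\norm D_{H^3}$, and $i\ve\Delta$ is skew-adjoint. So the usual energy method solves \eqref{WKB} for $(a-1,D)\in H^3\times H^3$, as long as this norm stays bounded.

\medskip\noindent\emph{The solution for $\ve=0$.}
The equation $\ddot Z=-\frac23(Z^{-2}-Z)$ has a saddle point at $Z=1$, with exponents $\pm\sqrt2$. On one branch of its unstable manifold, $Z$ decreases from $1$ and reaches $0$ at a finite time, which we take to be $t=0$. On this branch $Z(t)=\mathcal Z(e^{\sqrt2t})$, where $\mathcal Z\in C^\infty([0,1))$ is decreasing and $\mathcal Z(0)=1$.

Let $0\leq\kappa\leq1$ be smooth, radial and nonincreasing, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For $t<0$, the map
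\[
Y(t,y)=y\,\mathcal Z\big(e^{\sqrt2t}\kappa(y)\big)
\]
is a radial diffeomorphism of $\R^3$, equal to the identity outside $B(0,2)$. Define $a_0(t,Y)=(\det D_yY)^{-1/2}$ and $v_0(t,Y)=\partial_tY$. By Newton's theorem, the potential $\mathcal V_0$ generated by $a_0^2-1$ satisfies $\nabla\mathcal V_0(t,Y)=\frac y3(\mathcal Z^{-2}-\mathcal Z)$. So $\partial_t^2Y=-2\nabla\mathcal V_0(t,Y)$, and $(a_0,D_0)$ solves \eqref{WKB} with $\ve=0$, where $D_0=\div v_0$.

We write $v_0=2\nabla\theta_0$, with $\theta_0$ supported in $\overline{B(0,2)}$. For every $t_1<0$, the functions $a_0-1$ and $\theta_0$ are $O(e^{\sqrt2t})$ on $(-\infty,t_1]$, with all their derivatives. Moreover $a_0(t,0)^2=Z(t)^{-3}$. We fix $t_1$ such that $\abs{B(0,1)}Z(t_1)^{-3}>2B$.

\medskip\noindent\emph{The solution for small $\ve$.}
Define $t_\ve$ by $e^{\sqrt2t_\ve}=\ve^2$, and solve \eqref{WKB} with data $(a_0,D_0)$ at time $t_\ve$. The differences $a'=a-a_0$, $D'=D-D_0$ and $v'=v-v_0$ satisfy
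\begin{align*}
\partial_ta'+v\cdot\nabla a'-i\ve\Delta a'+\tfrac12D'&=i\ve\Delta a_0-v'\cdot\nabla a_0-\tfrac12(a-1)D'-\tfrac12a'D_0,\\
\partial_tD'+v\cdot\nabla D'+4\Re a'&=-v'\cdot\nabla D_0-\nabla(v+v_0):\nabla v'-4(a_0-1)\Re a'-2\abs{a'}^2 .
\end{align*}
Let $n^2=8\norm{a'}_{H^3}^2+\norm{D'}_{H^3}^2$. The terms $\frac12D'$ and $4\Re a'$ contribute at most $16\norm{a'}_{H^3}\norm{D'}_{H^3}\leq2\sqrt2\,n^2$ to $\frac d{dt}n^2$. The other terms are handled by the usual product and commutator estimates. We obtain, for $t\leq t_1$,
\[
\frac{dn}{dt}\leq\big(\sqrt2+Ce^{\sqrt2t}+Cn\big)n+C\ve e^{\sqrt2t},\qquad n(t_\ve)=0 .
\]
As long as $n\leq e^{\sqrt2t}$, this gives $n\leq C\ve(t-t_\ve)e^{\sqrt2t}\leq C\ve\abs{\log\ve}\,e^{\sqrt2t}$. By continuity, for small $\ve$ the solution exists up to $t_1$, and $a(t_1)\to a_0(t_1)$ uniformly as $\ve\to0$.

\medskip\noindent\emph{Return to \eqref{SP}.}
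Let $F=\nabla\Delta^{-1}(\abs a^2-1)$. By \eqref{WKB},
\[
\partial_tv=-2F-v\cdot\nabla v,\qquad\partial_tF=-\nabla\Delta^{-1}\div\big(\abs a^2v+2\ve\Im(\bar a\nabla a)\big).
\]
We regard this as a linear differential equation for $(v,F)$, with a generator bounded on $L^2$ and on $L^6$. Its data and its sources, $v\cdot\nabla v$ and $\Im(\bar a\nabla a)$, belong to $L^2\cap L^6$. So $v$ and $F$ remain in $L^2$, and $\mathcal V\in\dot H^1$. Setting $\theta=\theta_0(t_\ve)-\int_{t_\ve}^t(\abs v^2/4+\mathcal V)$, we obtain a solution $u\in C([t_\ve,t_1],\X)$ of \eqref{SP}.

The function $\sigma=u(t_\ve)-1$ is smooth and supported in $\overline{B(0,2L)}$. It satisfies $\abs{\nabla\sigma}\lesssim\ve/L$ and $\abs{\abs{1+\sigma}^2-1}\lesssim\ve^2$. Since $L^{6/5}\subset\dot H^{-1}$, it follows that $d(1+\sigma,1)\lesssim L^{-3/2}$. Finally, $\abs{u(t_1)}^2\to Z(t_1)^{-3}$ uniformly on $B(0,1)$. We take $L$ large and $t_0=t_1-t_\ve$.
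\end{proof}

The next lemma allows us to place this perturbation far away from any given solution.

\begin{lema}\label{lema-weak}
Let $u_{0,n}$ be bounded in $\X$ and converge in $L^2_\loc$ to $u_0\in\X$. Then the corresponding solutions converge in $C([0,T],L^2_\loc)$, for every $T>0$.
\end{lema}
\begin{proof}
By Theorem~\ref{teo-grav}-(i), the solutions $u_n$ are bounded in $\X$ on $[0,T]$. Hence $\partial_tu_n$ is bounded in $H^{-1}_\loc$, and a subsequence converges in $C([0,T],L^2_\loc)$ to some $u$. For each $t$, $\eta_n(t)\rightharpoonup\eta(t)$ in $\dot H^{-1}$. So $V_n(t)\to V(t)$ weakly in $\dot H^1$ and strongly in $L^2_\loc$. Therefore $u$ is a solution of \eqref{SP} with datum $u_0$ that is bounded in $\X$. The uniqueness in Proposition~\ref{prop-local} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-grav}-$(ii)$]
We use a category argument, in the spirit of \cite{Ha}. Let $\mathcal O_B$ be the set of data for which $\int_{B(x,1)}\abs{u(t)}^2>B$ for some $t>0$ and some $x$. It is open, by continuity of the flow.

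To see that it is dense, let $u_0\in\X$ and $\delta>0$, and take $\sigma$ and $t_0$ from Lemma~\ref{lema-seed}. Let $\abs{x_n}\to\infty$ and $u_{0,n}=u_0+\sigma(\cdot-x_n)$. Since $u_0-1\in L^6$, the product $(\bar u_0-1)\sigma(\cdot-x_n)$ tends to zero in $L^{6/5}$. Hence
\[
d(u_{0,n},u_0)\to d(1+\sigma,1)<\delta .
\]
The translates $u_{0,n}(\cdot+x_n)$ are bounded in $\X$ and converge to $1+\sigma$ in $L^2_\loc$. By Lemma~\ref{lema-weak}, $u_{0,n}\in\mathcal O_B$ for large $n$.

By Baire's theorem, $\bigcap_{B\in\mathbb N}\mathcal O_B$ is a dense $G_\delta$ set. The mass in unit balls is bounded on bounded time intervals, so the data in this set have the required property.
\end{proof}

\section{Blow-up}\label{sec-blow}
We adapt the virial argument of Glassey \cite{Gl}, with a cutoff as in \cite{OT}. Since the mass is infinite, we use a weight that is nonnegative and compactly supported. We also need to show that, for a short time, the mass drawn from the background is bounded independently of the energy.

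\begin{proof}[Proof of Theorem~\ref{teo-blow}]
Let $u=1+w$ be the solution given by Theorem~\ref{teo-local} for a radial datum. By uniqueness it is radial. We write $m=\norm w_2^2$ and $\mathcal K(x)=\abs x^{-\gamma}\jap x^{-N}$, so that $\mathcal K\in L^1$.

Since $\gamma<N-1$, the average of $\abs{x-y}^{-\gamma}$ over any sphere $\abs y=\rho$ is bounded, uniformly in $\rho$ and in $\abs x\geq1$. Thus $\mathcal K*\abs w^2\lesssim m$ on $\{\abs x\geq1\}$. This function also has $L^1$ norm $O(m)$, so its $L^2$ norm on that set is $O(m)$. Using $\abs\eta\leq\abs w^2+2\abs w$ and $\abs w\leq1+\abs w^2$, we deduce that
\begin{equation}\label{ext}
\int_{\abs x\geq1}(\mathcal K*\abs\eta)\big(\abs w+\abs w^2\big)\lesssim(1+m)^2 .
\end{equation}

\medskip\noindent\emph{The mass.}
Let $\psi(x)=\chi(\abs x)$ and $Q=\int(\abs w^2+2\psi\Re w)$. Then $m/2-C\leq Q\leq2m+C$. From $\partial_tw=i\Delta w-iV(1+w)$ we get
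\[
Q'=-2\int(1-\psi)V\Im w-2\int\Delta\psi\,\Im w .
\]
By \eqref{ext}, $\abs{Q'}\lesssim(1+m)^2$. Hence there are $\tau>0$ and $m_1$, depending only on $W$ and $m(0)$, such that $m\leq m_1$ on the part of $[0,\tau]$ where the solution exists.

\medskip\noindent\emph{The virial inequality.}
Choose a radial function $\omega\in C_0^\infty$ with $\omega\geq0$, $\omega=\abs x^2$ on $B(0,2)$, and second radial derivative $\omega''\leq2$. For instance, take $\omega=\abs x^2p(\Lambda^{-1}\log\abs x)$ with $\Lambda$ large. Here $p$ is smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[3,\infty)$, concave on $(-\infty,2]$, and $p(2)=1/2$.

The function $\mathcal J=\int\omega\abs u^2$ is nonnegative. It satisfies $\mathcal J'=2\int\nabla\omega\cdot j$ and
\[
\mathcal J''=4\int\omega''\abs{\nabla w}^2-\int\Delta^2\omega\,\abs u^2-2\int(1+\eta)\nabla\omega\cdot\nabla V .
\]
As $\gamma<3$, the Hardy-Littlewood-Sobolev inequality gives $V\in L^N_\loc$ and $\nabla V\in L^{N/2}_\loc$. So $Vu\in L^2_\loc$, and this identity is justified by mollification.

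The second term is $O(1+m)$, and so is $\int\nabla\omega\cdot\nabla V=-\int V\Delta\omega$. By symmetry,
\[
2\int\eta\nabla\omega\cdot\nabla V=\iint\big(\nabla\omega(x)-\nabla\omega(y)\big)\cdot\nabla W(x-y)\,\eta(x)\eta(y)\,dx\,dy .
\]
The kernel in this integral equals $2(x-y)\cdot\nabla W(x-y)$ if $\abs x,\abs y\leq2$. Everywhere, the two differ by $O(\mathcal K(x-y))$. We bound the difference by \eqref{ext}, and substitute $8K=16E-4\int(W*\eta)\eta$. This gives
\[
\mathcal J''\leq16E-2\int(W^\sharp*\eta)\eta+C(1+m)^2,\qquad W^\sharp=x\cdot\nabla W+2W .
\]
By hypothesis, $0\leq W^\sharp\lesssim\mathcal K$. Moreover $\eta_-\leq\min\{1,2\abs w\}$ and $\eta_+\leq\abs w^2+2\abs w$. Hence
\[
\int(W^\sharp*\eta)\eta\geq-2\int(W^\sharp*\eta_-)\,\eta_+\geq-Cm .
\]
We conclude that
\begin{equation}\label{virial}
\mathcal J''\leq16E(u_0)+C(1+m)^2 .
\end{equation}

\medskip\noindent\emph{The datum.}
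The function $\abs x^2W$ is nondecreasing in $\abs x$, tends to $0$ at infinity, and is not identically zero. Therefore $W\leq0$, and $W\leq-c\abs x^{-2}$ near the origin. Take
\[
w(0,x)=a\lambda^{N/2}\psi(\lambda x),\qquad a,\lambda\geq1 .
\]
Then $\eta(0)\geq w(0)^2$. For large $\lambda$ we thus have $E(u_0)\leq(Ca^2-c'a^4)\lambda^2$, with $c'>0$. We fix $a$ so that $Ca^2-c'a^4<0$.

Now $m(0)$, and hence $\tau$ and $m_1$, do not depend on $\lambda$. Also $\mathcal J(0)$ is bounded and $\mathcal J'(0)=0$, while $E(u_0)\to-\infty$ as $\lambda\to\infty$. If the solution existed on $[0,\tau]$, then \eqref{virial} would give $\mathcal J(\tau)<0$ for large $\lambda$, which is impossible. So its maximal time of existence is at most $\tau$, and its $H^1$ norm blows up by Theorem~\ref{teo-local}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{At} A.~G. Athanassoulis. Global well-posedness for the focusing Gross-Pitaevskii equation in the one-dimensional Zhidkov space. arXiv:2611.34274, 2026.
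\bibitem{Be} N.~G. Berloff. Nonlocal nonlinear Schr\"odinger equations as models of superfluidity. \emph{J. Low Temp. Phys.}, 116:359--380, 1999.
\bibitem{BS} F.~B\'ethuel and J.-C. Saut. Travelling waves for the Gross-Pitaevskii equation I. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 70:147--238, 1999.
\bibitem{BC} F.~Bouchut and G.~Crippa. Lagrangian flows for vector fields with gradient given by a singular integral. \emph{J. Hyperbolic Differ. Equ.}, 10:235--282, 2013.
\bibitem{CD} G.~Crippa and C.~De Lellis. Estimates and regularity results for the DiPerna-Lions flow. \emph{J. Reine Angew. Math.}, 616:15--46, 2008.
\bibitem{dL} A.~de Laire. Global well-posedness for a nonlocal Gross-Pitaevskii equation with non-zero condition at infinity. \emph{Comm. Partial Differential Equations}, 35:2021--2058, 2010. arXiv:0907.5227.
\bibitem{Ga} C.~Gallo. The Cauchy problem for defocusing nonlinear Schr\"odinger equations with non-vanishing initial data at infinity. \emph{Comm. Partial Differential Equations}, 33:729--771, 2008.
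\bibitem{Ge} P.~G\'erard. The Cauchy problem for the Gross-Pitaevskii equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 23:765--779, 2006.
\bibitem{GV} J.~Ginibre and G.~Velo. On a class of non linear Schr\"odinger equations with non local interaction. \emph{Math. Z.}, 170:109--136, 1980.
\bibitem{Gl} R.~T. Glassey. On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations. \emph{J. Math. Phys.}, 18:1794--1797, 1977.
\bibitem{Gr} E.~Grenier. Semiclassical limit of the nonlinear Schr\"odinger equation in small time. \emph{Proc. Amer. Math. Soc.}, 126:523--530, 1998.
\bibitem{GG} J.~E. Gunn and J.~R. Gott. On the infall of matter into clusters of galaxies and some effects on their evolution. \emph{Astrophys. J.}, 176:1--19, 1972.
\bibitem{Ha} Z.~Hani. Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations. \emph{Arch. Ration. Mech. Anal.}, 211:929--964, 2014.
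\bibitem{HOTW} L.~Hui, J.~P. Ostriker, S.~Tremaine, and E.~Witten. Ultralight scalars as cosmological dark matter. \emph{Phys. Rev. D}, 95:043541, 2017.
\bibitem{Ki} M.~K.-H. Kiessling. The ``Jeans swindle'': a true story, mathematically speaking. \emph{Adv. in Appl. Math.}, 31:132--149, 2003.
\bibitem{KOPV} R.~Killip, T.~Oh, O.~Pocovnicu, and M.~Visan. Global well-posedness of the Gross-Pitaevskii and cubic-quintic nonlinear Schr\"odinger equations with non-vanishing boundary conditions. \emph{Math. Res. Lett.}, 19:969--986, 2012.
\bibitem{LS} M.~Lewin and J.~Sabin. The Hartree equation for infinitely many particles I. Well-posedness theory. \emph{Comm. Math. Phys.}, 334:117--170, 2015.
\bibitem{OT} T.~Ogawa and Y.~Tsutsumi. Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation. \emph{J. Differential Equations}, 92:317--330, 1991.
\bibitem{RR} G.~Rein and A.~D. Rendall. Global existence of classical solutions to the Vlasov-Poisson system in a three-dimensional, cosmological setting. \emph{Arch. Rational Mech. Anal.}, 126:183--201, 1994.
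\bibitem{WK} L.~M. Widrow and N.~Kaiser. Using the Schr\"odinger equation to simulate collisionless matter. \emph{Astrophys. J.}, 416:L71--L74, 1993.
\end{thebibliography}

\end{document}
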